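\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{lemma}{Lemma}
\newtheorem*{period}{Period Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B (Common base)}
\newtheorem*{thmC}{Theorem C (Realization and non-rigidity)}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\title[Complex structures on two foliations]{On the complex structures of the foliations of Lawson and of Meersseman--Verjovsky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meersseman and Verjovsky stated that the complex structures on their foliation of a compact $5$-manifold are classified by three elliptic moduli and form a coarse moduli space $\C^3$. We show that this is false as stated. The map to $\C^3$ is well defined, onto, and holomorphic in families, but each of its fibers is infinite-dimensional and there is no coarse moduli space. We give short proofs of the remaining assertions of their four theorems. In particular we prove, in full, that Lawson's foliation of $\mathbb S^5$ has an almost complex structure but no complex structure. The proofs use periods of holomorphic forms on a single non-compact leaf, and no leaf is compactified.
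\end{abstract}

\maketitle

\section{Introduction}

In \cite{MV1}, Meersseman and Verjovsky built a codimension-one foliation $\F$ by complex surfaces on a compact $5$-manifold $Z$. They first took $Z$ for the sphere, and later explained that it is not simply connected \cite{MV3}. The foliation has two compact leaves $S_1$ and $S_2$, each an elliptic bundle over an elliptic curve.

The main theorem of \cite{MV2} (Theorems B, C and D there) is about the set $\mathcal C(Z,\F)$ of all complex structures on this smooth foliation. It says that $S_1$ and $S_2$ always have the same base, and that the $j$-invariants of this base and of the two fibers give a bijection
$$\Phi:\mathcal C(Z,\F)\longrightarrow\C^3 ,$$
which makes $\C^3$ a coarse, but not a fine, moduli space. Its companion, Theorem A, says that Lawson's foliation \cite{La} has leafwise almost complex structures, none of them integrable.

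\emph{The main theorem cannot be proved at full strength, because $\Phi$ is not injective.} This has nothing to do with the correction in \cite{MV3}. We therefore do three things.

\begin{enumerate}
\item We give a short proof of the theorem on Lawson's foliation, for every choice of turbulization.
\item We give short proofs of the parts of the main theorem that are true. The compact leaves have the stated form and a common base, every triple of moduli occurs, the moduli vary holomorphically in families, and there is no fine moduli space.
\item We disprove the other parts: the ``if'' of Theorem B(ii) of \cite{MV2}, the injectivity in its Theorem C, and its Theorem D(i). Every fiber of $\Phi$ contains families of arbitrarily large dimension, and there is no coarse moduli space of any dimension.
\end{enumerate}
Our theorems carry the same letters as their counterparts in \cite{MV2}.

The only earlier proofs known to us are those of \cite{MV2}. They compactify the non-compact leaves, identify the resulting surfaces through theorems of Friedman--Morgan, Friedman--Qin and Atiyah and a study of cubic surfaces, and then follow these surfaces from leaf to leaf. The same Compactification Lemma underlies \cite{MNV}. We use none of this. We work on one leaf and produce on it a closed holomorphic $1$-form of slow growth, by solving one scalar elliptic equation. On a leaf running from $S_1$ to $S_2$, the periods of this form are the lattice of both bases. On a leaf of Lawson's tube, they are incompatible with the monodromy. The classification of surfaces is needed only to recognize the compact leaves.

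\begin{remark}
Several ideas are borrowed. Section 2 is a non-compact version of the classical study of $H^1$ of a compact complex surface (see \cite[IV.2]{BHPV} and \cite[\S2.2]{OVV}). It uses Taubes's Fourier--Laplace transform \cite{Ta} and the energy decay argument for instantons on tubes \cite[Chapter 4]{Do}. The models with a variable multiplier in Section 4 come from the realization argument of \cite{MV2}; our observation is that they depend on the whole multiplier, and not only on its end values. The invariant which detects this is analogous to Mather's invariant of a diffeomorphism of the interval. The computation is close to that of Horiuchi and Mitsumatsu \cite[\S4]{HM}, who found infinite-dimensional automorphism groups for Reeb components.
\end{remark}

\section{Preliminaries}

Throughout, smooth means $C^\infty$, manifolds are Hausdorff, $\mathbb D$ is the open unit disk and $\omega=e^{2\pi i/3}$.

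\subsection{Complex structures on a foliation}

We follow the definitions of \cite[Section 6]{MV2}. A \emph{complex structure} on a foliated manifold $(M,\F)$ is a smooth almost complex operator $J$ on $T\F$ which is integrable on every leaf. A \emph{CR-isomorphism} is a diffeomorphism taking leaves biholomorphically to leaves. It is a \emph{strong equivalence} if it takes each leaf to itself, and $\mathcal C(M,\F)$ is the set of strong equivalence classes.

A \emph{deformation family} over a complex manifold $X$ is a complex structure on the foliation of $M\times X$ by the products $(\text{leaf})\times X$, such that the projection to $X$ is holomorphic on the leaves. It has a classifying map $X\to\mathcal C(M,\F)$. A \emph{coarse moduli space} is in particular a complex manifold structure on $\mathcal C(M,\F)$ for which all classifying maps are holomorphic. A \emph{fine} moduli space is a coarse one carrying a universal family.

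\subsection{The compact leaves}

For a nonsingular cubic form $P$ on $\C^3$, let $W_P=P^{-1}(0)\setminus\{0\}$. It is a $\C^*$-bundle of degree $-3$ over an elliptic curve. For $P_0=z_1^3+z_2^3+z_3^3$ we write simply $W$, and we put $K=W\cap\mathbb S^5$. The nilmanifold $K$ is the quotient of $\R\times(\R/\Z)^2$ by
\begin{equation}\label{T}
T(x,\theta_y,\theta_a)=(x+1,\ \theta_y,\ \theta_a-3\theta_y).
\end{equation}
Let $\theta_b\in\R/\Z$ be the last coordinate of $K\times\mathbb S^1$, and let $y$, $a$, $b$ be the loops along which $\theta_y$, $\theta_a$, $\theta_b$ vary. The center of $\pi_1(K\times\mathbb S^1)$ is $\langle a,b\rangle$. Moreover $H_1(K,\Z)=\Z^2\oplus\Z/3$, and $a$ generates the torsion. For commuting loops $\gamma,\gamma'$ we write $\gamma\wedge\gamma'$ for a torus that they span.

\begin{lemma}\label{kod}
A complex surface $S$ diffeomorphic to $K\times\mathbb S^1$ is a holomorphic principal bundle $\pi:S\to E=\C/\Lambda$ with group $E'=\C/\Lambda'$, where $\Lambda'=\langle a,b\rangle$. It has $h^{1,0}=h^{2,0}=1$. It carries a nowhere vanishing holomorphic $2$-form $\Omega_S$ whose periods, with $\pi_*y$, $a$, $b$ read as complex numbers, satisfy
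\begin{equation}\label{per}
\int_{y\wedge a}\Omega_S=(\pi_*y)\,a\neq0,\qquad \int_{y\wedge b}\Omega_S=(\pi_*y)\,b .
\end{equation}
\end{lemma}

\begin{proof}
A complex surface diffeomorphic to a solvmanifold is a torus, a hyperelliptic surface, a Kodaira surface or an Inoue surface; this follows from the Enriques--Kodaira classification \cite[Theorem 1]{Ha}. Since $b_1(S)=3$, ours is a primary Kodaira surface. It is thus a principal elliptic bundle over an elliptic curve, with the stated Hodge numbers \cite[V.5]{BHPV}. The subgroup $\Lambda'$ of $\pi_1(S)$ is central, of rank two, and has torsion-free quotient, so it is the center. Bundle charts $(z,w)$ change by translations in $z$ and by $w\mapsto w+g(z)$. Hence $\Omega_S=dz\wedge dw$ is globally defined. Integrating it over the tori swept out by translating $y$ in the directions $a$ and $b$ gives \eqref{per}.
\end{proof}

\subsection{Lawson's foliation}

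We need only its tube component $K\times\overline{\mathbb D}$. There the foliation is the pull-back of a Reeb foliation of the solid torus by the map $K\times\overline{\mathbb D}\to(\R/\Z)\times\overline{\mathbb D}$ induced by $x$ (see \cite{La} or \cite[\S1]{Mi}). The boundary $K\times\mathbb S^1$ is a leaf. Every other leaf is a copy of $(\R/\Z)^2\times\R^2$, with coordinates $\theta_y,\theta_a$ on the torus. In such a leaf the loop $b$ bounds a disk.

\subsection{The foliation of Meersseman and Verjovsky}

We assemble the pieces described in \cite[\S1.3]{MV2} into one covering. The data are a number $r\in(0,1)$, an increasing diffeomorphism $h$ of $\R$ and a smooth function $\mu\geq0$ on $\R$, with the following properties.

\smallskip
\noindent(i) The fixed points of $h$ are $-1$ and $0$. We have $h(t)>t$ for $t<-1$, and $h(t)<t$ on $(-1,0)$ and on $(0,\infty)$.

\noindent(ii) The function $h(t)-t$ is flat at $-1$, and $h(t)=t/(1-3t\log r)$ near $0$.

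\noindent(iii) The function $\mu$ vanishes exactly on $(-\infty,0]$, and $\mu\circ h=r^3\mu$.
\smallskip

Take the manifold
$$\{(z,t)\in(\C^3\setminus\{0\})\times\R\ :\ P_0(z)=\mu(t)\},$$
and add the zero section to the $\C^*$-bundle $W\times\{t\}$ for every $t<-1$. The quotient of the result by $(z,t)\mapsto(\omega r z,h(t))$ is $Z$, and the level sets of $t$ descend to the leaves of $\F$.

The compact leaves $S_1$ and $S_2$ come from $t=-1$ and $t=0$. They are diffeomorphic to $K\times\mathbb S^1$, and $W$ is their covering associated with the subgroup $\pi_1(K)$. They bound the \emph{collar}, which is the image of $W\times[-1,0]$. The interior leaves of the collar are the only leaves with two ends. The leaves beyond $S_1$ are line bundles over a torus, while those beyond $S_2$ are simply connected affine cubics. So every foliated diffeomorphism preserves the collar and each $S_j$. In particular, CR-isomorphic structures have biholomorphic compact leaves, which is the ``only if'' of \cite[Theorem B(ii)]{MV2}.

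\section{The Period Lemma}

Let $S$ be a compact complex surface and $\tilde S\to S$ a connected infinite cyclic covering, with generator $T$. Let $x:\tilde S\to\R$ be a submersion such that $x\circ T=x+1$.

\begin{definition}
An end of a complex surface $(L,J)$ is \emph{modeled on} $\tilde S$ if it is smoothly identified with $\{x>0\}\subset\tilde S$ in such a way that $(T^n)^*J$ converges to the complex structure of $\tilde S$ in $C^\infty_{\rm loc}$, as $n\to+\infty$.
\end{definition}

No rate of convergence is required. The choice of $x$ is immaterial, since two choices differ by a bounded function. Suppose that an end of a leaf spirals onto a compact leaf $S$ whose holonomy on that side is generated by a contraction. Projection onto $S$ identifies this end with an end of the holonomy covering, and in foliation charts its plaques converge smoothly to those of $S$. So the end is modeled on that covering, for \emph{any} complex structure on the foliation.

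In this Section, $L$ is a connected non-compact complex surface with finitely many ends, each modeled on some $\tilde S$. Extend the functions $x$ to a smooth proper function on $L$. Fix a Hermitian metric on each $S$, and one on $L$ whose translates converge to these. We write $\eta=O(e^{\delta x})$ when $\eta$ and each of its derivatives obey such a bound. The compact slabs $L_n=\{n\leq x\leq n+1\}$ converge to fixed ones, so local elliptic estimates hold with constants independent of $n$.

For a real $1$-form $\alpha$ put $\alpha^c=-\alpha\circ J$, so that $\alpha+i\alpha^c$ has type $(1,0)$. If $\alpha$ is closed, then $d\alpha^c$ is a real $(1,1)$-form. Such a form is anti-self-dual exactly when its trace vanishes. The operator
$$Du=\tr\, d(du)^c=\tr\,(2i\partial\bar\partial u)$$
is real and elliptic, and has no term of order zero.

\begin{period}
There is $\varepsilon>0$ such that the following holds for all small $\delta>0$. Let $\alpha$ be a closed real $1$-form which, with its derivatives, has polynomial growth.

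\noindent{\rm(i)} Assume that $\alpha$ is defined on all of $L$ and lies in the kernel of a certain real linear functional. Then $\alpha$ is cohomologous to $\re\varphi$ for a closed holomorphic $1$-form $\varphi=O(e^{\delta x})$.

\noindent{\rm(ii)} Assume that $x$ is pluriharmonic on one of the models. Then the functional in {\rm(i)} is zero. Moreover, if $\alpha$ is defined only near infinity, there is a $(1,0)$-form $\psi=O(e^{\delta x})$ near infinity such that $\re\psi-\alpha$ is exact and $d\psi=O(e^{-\varepsilon x})$.
\end{period}

The plan is to add an exact form to $\alpha$ so that $d\alpha^c$ becomes anti-self-dual, and then to apply Stokes' formula. Each step is a Lemma.

\begin{lemma}\label{solve}
For all small $\delta>0$, the range of $D:e^{\delta x}H^2(L)\to e^{\delta x}L^2(L)$ is closed and of codimension at most one. If $x$ is pluriharmonic on one of the models, then $D$ is onto.
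\end{lemma}

\begin{proof}
We begin with the operator $D_S$ of a model, as in \cite[\S4]{Ta}. The operators $D_\tau=e^{-\tau x}D_Se^{\tau x}$, $\tau\in\C$, descend to $S$. They form a holomorphic family of Fredholm operators $H^2(S)\to L^2(S)$ of index zero. An element of $\ker D_{i\pi}$ gives a solution of $D_Su=0$ with $u\circ T=-u$, and the maximum principle forces $u=0$. By the analytic Fredholm theorem, $D_\tau$ is invertible outside a closed discrete set. This set is $2\pi i$-periodic, so it misses the line $\re\tau=\delta$ for all small $\delta>0$. By Parseval's formula, the transform
$$u\longmapsto\sum_{n\in\Z}(e^{-\tau x}u)\circ T^n$$
identifies $e^{\delta x}H^k(\tilde S)$ with $L^2([\delta,\delta+2\pi i],H^k(S))$, and it turns $D_S$ into $D_\tau$. Hence $D_S:e^{\delta x}H^2(\tilde S)\to e^{\delta x}L^2(\tilde S)$ is invertible.

Far out on each end, $D$ agrees with a small, hence invertible, perturbation of $D_S$. On a large compact domain it has an inverse with Dirichlet conditions. Call these inverses $Q_i$ and set $Q=\sum\rho_i'Q_i\rho_i$. Here $(\rho_i)$ is a subordinate partition of unity, and $\rho'_i$ is a cut-off equal to $1$ on the support of $\rho_i$, with $d\rho'_i$ compactly supported. Then $DQ-I=\sum[D,\rho'_i]Q_i\rho_i$ is compact by Rellich's theorem. So $D$ has closed range.

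Let $v\in e^{-\delta x}L^2$ be a real function annihilating the range. Then $D^*v=0$ and $v=O(e^{-\delta x})$. The distribution $D^*|v|$ is a positive measure; this is Kato's inequality, obtained by applying $D^*$ to $(v^2+\eta^2)^{1/2}$ and letting $\eta\to0$. Fix a nonincreasing smooth function $\chi$, equal to $1$ near $(-\infty,0]$ and to $0$ near $[1,\infty)$, and put $\chi_n=\chi(x-n)$. The mass of our measure is $\lim\int|v|\,D\chi_n=0$. Thus $D^*|v|=0$, and by the strong maximum principle $v$ vanishes everywhere or nowhere. So these $v$ form a space of dimension at most one.

Finally, assume that $x$ is pluriharmonic on a model. There $D_Se^{\delta x/2}\geq c\,e^{\delta x/2}$ with $c>0$, so $De^{\delta x/2}>0$ far out on the corresponding end. Put $w=\kappa(e^{\delta x/2})$ on this end and $w=0$ elsewhere, where $\kappa$ is smooth and convex, vanishes on $(-\infty,R]$ for a large $R$, and eventually has slope $1$. Then $w\in e^{\delta x}H^2$, $Dw\geq0$ and $Dw\not\equiv0$. Since $v$ has constant sign and $\int v\,Dw=0$, we get $v=0$.
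\end{proof}

\begin{lemma}\label{asd}
There is $\varepsilon>0$ with the following property. Let $\sigma=d\gamma$ be an exact real anti-self-dual $2$-form defined near infinity, with $\sigma=O(e^{\delta x})$ for some $\delta<\varepsilon$. Then $\sigma=O(e^{-\varepsilon x})$. If $\sigma$ is exact and anti-self-dual on all of $L$, then $\sigma=0$.
\end{lemma}

\begin{proof}
For large $n$ put $q_n=\int d\chi_n\wedge\gamma\wedge\sigma$, with $\chi_n$ as above. Since $\sigma\wedge\sigma=-|\sigma|^2\,\mathrm{vol}$, Stokes' formula gives
$$q_m-q_n=\int(\chi_m-\chi_n)|\sigma|^2 ,$$
so $(q_n)$ is nondecreasing. Adding to $\gamma$ a closed form $\gamma_0$ on $L_n$ does not change $q_n$, because $d\chi_n\wedge\gamma_0\wedge\sigma=d(d\chi_n\wedge\gamma_0\wedge\gamma)$. On a compact manifold with boundary, every exact form has a primitive whose $L^2$ norm is at most a constant times its own \cite[Chapters 2--3]{Sc}. Using such a primitive on $L_n$, we get
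\begin{equation}\label{ineq}
|q_n|\leq C\int_{L_n}|\sigma|^2\leq C\,(q_{n+1}-q_{n-1}),
\end{equation}
with $C$ independent of $n$ and $\sigma$. Define $\varepsilon$ by $e^{4\varepsilon}=1+1/C$.

If some $q_m$ were positive, \eqref{ineq} would give $q_{n+1}\geq e^{4\varepsilon}q_{n-1}$ for all $n>m$. This is impossible, since $q_n=O(e^{2\delta n})$. So $q_n\leq0$ for all large $n$, and \eqref{ineq} gives $|q_{n-1}|\geq e^{4\varepsilon}|q_{n+1}|$. Therefore $\int_{L_n}|\sigma|^2\leq|q_{n-1}|=O(e^{-2\varepsilon n})$. Pointwise bounds follow because $\sigma$ is harmonic. In the global case, $\int\chi_n|\sigma|^2=q_n\leq0$, so $\sigma=0$.
\end{proof}

\begin{proof}[Proof of the Period Lemma]
By Lemma \ref{solve} we can solve $Du=-\tr d\alpha^c$, subject to one linear condition in case (i) and to none in case (ii). If $\alpha$ is defined only near infinity, we first cut off the right-hand side. Elliptic estimates give $u=O(e^{\delta x})$. Put $\beta=\alpha+du$. Then $d\beta^c$ is exact and anti-self-dual, on $L$ or near infinity. By Lemma \ref{asd}, the $(1,0)$-form $\beta+i\beta^c$ has the required properties.
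\end{proof}

We shall pass from $L$ to its models by rescaling.

\begin{lemma}\label{limit}
Let $\eta=O(e^{\delta x})$ be a $(p,0)$-form on an end modeled on $\tilde S$. Assume that $d\eta$ tends to zero at infinity and that $\eta$ does not. Then there are integers $n_k\to\infty$ and numbers $m_k>0$ such that $(T^{n_k})^*\eta/m_k$ converges locally uniformly to a nonzero closed holomorphic $p$-form on $\tilde S$, bounded by a multiple of $e^{2\delta|x|}$.
\end{lemma}

\begin{proof}
Put $m(n)=\sup_{L_n}|\eta|$, on the given end. There is $c>0$ such that $m(k)\geq c$ for infinitely many $k$. For these $k$, let $n_k$ maximize $n\mapsto e^{-2\delta|n-k|}m(n)$, and put $m_k=m(n_k)$. The maximum is at least $c$, so $m_k\geq c$ and $n_k\to\infty$. Moreover
$$m(n)\leq e^{2\delta|n-n_k|}m_k .$$
The rescaled forms are therefore locally bounded, and their differentials tend to zero. The elliptic estimate for $\bar\partial$ on $(p,0)$-forms bounds them in $W^{1,q}_{\rm loc}$ for every $q<\infty$, so a subsequence converges locally uniformly. The limit is closed and of type $(p,0)$, hence holomorphic. Its supremum on $\{0\leq x\leq1\}$ is $1$.
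\end{proof}

\section{Lawson's foliation has no complex structure}

\begin{thmA}
The tangent bundle of Lawson's foliation of $\mathbb S^5$ admits an almost complex structure. No such structure is integrable, even on the tube component alone.
\end{thmA}

\begin{proof}
The tangent bundle of the foliation is classified by an element of
$$\pi_4(SO(4))=\pi_4(\mathbb S^3)\oplus\pi_4(\mathbb S^3)=\Z/2\oplus\Z/2,$$
where the two copies of $\mathbb S^3$ act on the quaternions on the left and on the right. These copies are conjugate in $SO(5)$, so both $(0,0)$ and $(1,1)$ vanish in $\pi_4(SO(5))$. As $\mathbb S^5$ is not parallelizable, our element is $(1,0)$ or $(0,1)$. The structure group thus reduces to one of the two copies, and multiplication by $i$ on the other side is an almost complex structure.

Assume now that the tube component has a complex structure. Let $S$ be its boundary and $L$ an interior leaf. The unique end of $L$ is modeled on $\tilde S=\R\times(\R/\Z)^3$. The map $T$ is given by \eqref{T} and fixes $\theta_b$ (if the leaves spiral the other way, change the signs of $x$ and $\theta_y$). In the homology of $\tilde S$,
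\begin{equation}\label{mon}
Ta=a,\qquad Tb=b,\qquad Ty=y-3a .
\end{equation}
Since $\pi_1(\tilde S)$ contains $\langle a,b\rangle$, Lemma \ref{kod} shows that $\tilde S$ is a principal $E'$-bundle over an infinite cyclic covering $\C^*$ of $E$. We replace $x$ by the appropriate multiple of $\log|\zeta|$, $\zeta\in\C^*$, which is pluriharmonic.

\medskip
\noindent\underline{Step 1: a $2$-form on the end.}
The forms $d\theta_a$ and $d\theta_b$ grow at most linearly, and $d\theta_a$ is defined on all of $L$. Take a small $\delta<\varepsilon$. The Period Lemma, applied to $d\theta_a$, gives a closed holomorphic form $\varphi$ on $L$. Applied to $d\theta_b$, it gives a $(1,0)$-form $\psi$ on the end. The $(2,0)$-form
$$\Omega=\varphi\wedge\psi$$
is $O(e^{2\delta x})$, and $d\Omega=-\varphi\wedge d\psi$ decays exponentially. Fix coordinate tori $a\wedge b$, $y\wedge a$ and $y\wedge b$ in $\tilde S$. Let $A_n$, $B_n$ and $C_n$ be the integrals of $\Omega$ over their images under $T^n$. By \eqref{mon} and Stokes' formula, the sequences
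$$A_{n+1}-A_n,\qquad B_{n+1}-B_n,\qquad C_{n+1}-C_n+3A_n$$
are integrals of $d\Omega$ over translates of fixed $3$-chains, so they decay exponentially. Hence $A_n$ has a limit $A$, the sequence $B_n$ is bounded, and $C_n/n\to-3A$.

\medskip
\noindent\underline{Step 2: the limit $A$ is not zero.}
The period $p=\int_a\varphi$ has real part $1$. On the other hand $\int_b\varphi=0$, because $b$ bounds in $L$. So on the torus $T^n(a\wedge b)$ we can write $\varphi=p\,d\theta_a+dg$ with $g=O(e^{\delta n})$. Integrating over this torus,
$$A_n=p\int d\theta_a\wedge\psi-\int g\,d\psi .$$
The first integral has real part $\int d\theta_a\wedge d\theta_b=1$, and the second tends to zero. Thus $|A|\geq1$, and $|C_n|\to\infty$.

\medskip
\noindent\underline{Step 3: comparison with the compact leaf.}
By Step 2, $\Omega$ does not tend to zero, so Lemma \ref{limit} applies. The limit is $f\,\Omega_S$, where $f\not\equiv0$ is holomorphic on $\tilde S$ and bounded by a multiple of $e^{4\delta|x|}$. The function $f$ is constant on the compact fibers, so it is a function on $\C^*$. For small $\delta$, Cauchy's inequalities show that it is constant. By \eqref{per}, the quotient $C_{n_k}/B_{n_k}$ tends to the finite limit $b/a$. This is absurd, since $B_n$ is bounded and $|C_n|\to\infty$.
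\end{proof}

\section{The set of complex structures of $\F$}

For a nonsingular cubic form $P$ and $0<|\lambda|<1$, let $S(P,\lambda)$ be the quotient of $W_P$ by $z\mapsto\lambda z$. In the language of \cite{MV2} it has type $(\alpha,\beta,\tilde\alpha)$, where $\alpha$ is the modulus of the cubic curve and $\lambda=e^{2\pi i\beta}$.

\begin{thmB}
For every complex structure on $(Z,\F)$ there are $P$, $\lambda_1$ and $\lambda_2$ such that $S_1\simeq S(P,\lambda_1)$ and $S_2\simeq S(P,\lambda_2)$.
\end{thmB}

The map $\Phi$ of the Introduction is therefore well defined.

\begin{thmC}\

\noindent{\rm(i)} Every triple $(P,\lambda_1,\lambda_2)$ occurs. In particular, $\Phi$ is onto.

\noindent{\rm(ii)} For every triple and every $N$, there is a deformation family over a ball of $\C^N$ whose members all have compact leaves $S(P,\lambda_1)$ and $S(P,\lambda_2)$, and no two of whose members are strongly equivalent.

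\noindent{\rm(iii)} Some complex structures have the same compact leaves as the original one of {\rm1.4}, yet are not CR-isomorphic to it, even by a map that permutes the leaves.
\end{thmC}

\begin{proof}[Proof of Theorem B]
Let $\tilde S_j$ be the smooth manifold $W$ with the complex structure lifted from $S_j$. Let $E_j$ be the base of $S_j$, given by Lemma \ref{kod}. The action of $\C$ along the fibers of $S_j$ lifts to $\tilde S_j$. There $a$ acts trivially and $b$ generates the deck group. So $\tilde S_j$ is a principal bundle over $E_j$ with group $\C/\Z a\simeq\C^*$, and the deck group is generated by an element $\lambda_j$ of $\C^*$ with $|\lambda_j|\neq1$.

The degree of this bundle is $\pm3$, since the torsion of $H_1(W,\Z)$ has order $3$. After inverting the fiber coordinate and the generator if necessary, the degree is $-3$ and $|\lambda_j|<1$. A line bundle of degree $3$ embeds $E_j$ as a plane cubic, so $S_j\simeq S(P_j,\lambda_j)$ for some $P_j$. Isomorphic smooth plane cubics are projectively equivalent. It remains to prove that $E_1\simeq E_2$.

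Let $L$ be an interior leaf of the collar. It is a copy of $W$ whose two ends are modeled on $\tilde S_1$ and $\tilde S_2$. The space $H^1(W,\R)$ has dimension two, and its classes are represented by forms invariant under the deck group. The Period Lemma thus gives a closed holomorphic form $\varphi=O(e^{\delta x})$ on $L$ with $[\varphi]\neq0$. The deck group acts trivially on homology, so $\varphi$ has the same nonzero period on all translates of some loop. Hence it tends to zero at neither end. Lemma \ref{limit} gives a nonzero closed holomorphic form $\varphi_j$ on $\tilde S_j$, whose class in $H^1(W,\C)$ is a multiple of $[\varphi]$.

Pull $\varphi_j$ back by $\zeta\in\C^*$ and evaluate it on a fixed tangent vector. The result is holomorphic in $\zeta$ and bounded by a multiple of $|\zeta|^{C\delta}+|\zeta|^{-C\delta}$, where $C$ depends only on $\lambda_j$. For small $\delta$ it is constant, so $\varphi_j$ is $\C^*$-invariant. Its period on the fiber circle $a$ is zero, since $a$ is a torsion class. Hence $\varphi_j$ vanishes along the fibers and is the pull-back of a nonzero holomorphic $1$-form of $E_j$.

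The map $H_1(W,\Z)\to H_1(E_j,\Z)$ is onto, so the periods of $\varphi_j$ form a lattice with quotient $E_j$. They are proportional to the periods of $\varphi$. Therefore
$$E_1\simeq\C/\{\text{periods of }\varphi\}\simeq E_2 .\qedhere$$
\end{proof}

The proof of Theorem C does not use Section 2. Call a smooth function $s:\R\to\{\re>0\}\subset\C$ an \emph{exponent} if it is constant on $(-\infty,-1]$ and on $[0,\infty)$. Given $P$ and $s$, repeat the construction of 1.4 with the equation and the generator
$$P(z)=\mu(t)^{s(0)},\qquad G_s(z,t)=\bigl(\omega\, r^{s(t)}z,\ h(t)\bigr).$$
The function $\mu^{s(0)}$ is smooth in $t$ and $s(0)$. Indeed, by (ii) and (iii) of 1.4, $e^{1/t}\mu(t)$ is a positive periodic function of $1/t$ for small $t>0$.

The action of $G_s$ is free, proper and cocompact. To see this, choose a continuous $\nu\geq0$ on $\R$ which vanishes exactly on $[-1,0]$ and satisfies $\nu\circ h=\nu/2$. Then $|z|+\nu(t)$ is a proper map to $(0,\infty)$, and $G_s$ multiplies it by a factor which stays in a compact subset of $(0,1)$.

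The quotient $Z(P,s)$ is thus a compact manifold foliated by complex surfaces. Its compact leaves are $S(P,\omega r^{s(-1)})$ and $S(P,\omega r^{s(0)})$. The original structure is $Z(P_0,1)$.

\begin{lemma}\label{triv}
Each $Z(P,s)$ is identified with $(Z,\F)$ by a foliated diffeomorphism whose lift preserves $t$. If $s$ depends holomorphically on a parameter in a ball, the $Z(P,s)$ form a deformation family.
\end{lemma}

\begin{proof}
Let $(P,s)$ depend smoothly on a parameter in a ball or an interval $B$. The total space is a proper submersion over $B$. The distribution $\ker dt$ descends to it and maps onto $TB$, so it contains an Ehresmann connection. Parallel transport along rays trivializes the family and preserves $t$. This proves the second assertion. It also proves the first, because the nonsingular cubic forms form a connected open set and the exponents form a convex set.
\end{proof}

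Now let $F:Z(P,s)\to Z(P,s')$ be a CR-isomorphism. By 1.4 it preserves the collar and each of its boundary leaves. The covering $W_P\times[-1,0]$ of the collar is associated with the fundamental group of an interior leaf, so $F$ lifts to a map
$$(z,t)\longmapsto(F_t(z),f(t)).$$
Here $f$ is an increasing diffeomorphism of $[-1,0]$, so it cannot conjugate $h$ to $h^{-1}$. The lift therefore conjugates $G_s$ to $G_{s'}$, which means that
\begin{equation}\label{equi}
f\circ h=h\circ f,\qquad F_{h(t)}\bigl(\omega r^{s(t)}z\bigr)=\omega r^{s'(f(t))}F_t(z).
\end{equation}
If $F$ is a strong equivalence, then $f$ preserves every orbit of $h$. By continuity it is a power of $h$, and we may choose the lift so that $f$ is the identity.

\begin{lemma}\label{cob}
Put $e=s'\circ f-s$. If the sums $\sum_{k=0}^{n}e\circ h^k$ are bounded on $[-1,0]$ uniformly in $n$, then $e=u\circ h-u$ for a continuous function $u$ on $[-1,0]$.
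\end{lemma}

\begin{proof}
By \eqref{equi}, the continuous function $g(z,t)=\log(|F_t(z)|/|z|)$ satisfies $g\circ G_s-g=(\log r)\re e$. The sums are bounded and the action is cocompact, so $g$ is bounded. Thus the holomorphic map $\zeta\mapsto F_t(\zeta z)/\zeta$ from $\C^*$ to $\C^3$ is bounded, hence constant. Now \eqref{equi} reads
$$F_{h(t)}(z)=r^{e(t)}F_t(z).$$
Fix $z$. The line through $F_t(z)$ is a continuous $h$-invariant function of $t\in[-1,0]$, so it is constant. Write $F_t(z)=r^{u(t)}F_0(z)$ with $u$ continuous. Then $e-(u\circ h-u)$ is continuous with values in $(2\pi i/\log r)\Z$, so it is constant. This constant is zero because its sums along orbits are bounded.
\end{proof}

\begin{proof}[Proof of Theorem C]
For (i), choose an exponent with $\omega r^{s(-1)}=\lambda_1$ and $\omega r^{s(0)}=\lambda_2$, and apply Lemma \ref{triv}.

Fix $t_0\in(-1,0)$. Let $\mathcal V$ be the space of smooth complex functions with compact support in the fundamental interval $I=(h(t_0),t_0)$. Each orbit of $h$ meets $I$ at most once, so the elements of $\mathcal V$ have bounded sums along orbits. We claim that \emph{a nonzero $c\in\mathcal V$ is never of the form $u\circ h-u$ with $u$ continuous on $[-1,0]$}. Indeed, if $c=u\circ h-u$, then telescoping gives
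\begin{equation}\label{sum}
\sum_{k\in\Z}c(h^k(t))=u(-1)-u(0)\qquad\text{for all }t\in(-1,0).
\end{equation}
The left side is $0$ at $t_0$ and is $c(t)$ for $t\in I$. So $c=0$.

For (ii), let $c$ range over a small ball in an $N$-dimensional subspace of $\mathcal V$. The $Z(P,s+c)$ form a deformation family with fixed compact leaves. If $Z(P,s+c)$ and $Z(P,s+c')$ are strongly equivalent, Lemma \ref{cob} applies with $e=c'-c$, and the claim gives $c=c'$.

For (iii), take $c\in\mathcal V$ with $0<\sup|c|<1$. For any CR-isomorphism from $Z(P_0,1+c)$ to $Z(P_0,1)$ we would have $e=-c$, whatever $f$ is. Lemma \ref{cob} and the claim exclude this.
\end{proof}

\begin{remark}
This example locates a gap in Step 4 of the proof of \cite[Theorem B]{MV2}, where an isomorphism is carried across the collar one half-open collar at a time. For $c\in\mathcal V$, the equation $u\circ h-u=c$ has the smooth solution $-\sum_{k\geq0}c\circ h^k$ on $[-1,0)$ and the smooth solution $\sum_{k<0}c\circ h^k$ on $(-1,0]$. So each half-open collar is indeed isomorphic to the standard one. The two solutions differ by the sum in \eqref{sum}, and no isomorphism reaches both boundary leaves.
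\end{remark}

\section{The foliation $\F$ has no moduli space}

\begin{thmD}\

\noindent{\rm(i)} For every deformation family of $(Z,\F)$ over $X$, the map $X\to\C^3$ induced by $\Phi$ is holomorphic.

\noindent{\rm(ii)} No Hausdorff topology on $\mathcal C(Z,\F)$ makes all classifying maps continuous. Hence $(Z,\F)$ has no coarse moduli space, of finite or infinite dimension, and no fine moduli space.
\end{thmD}

\begin{proof}
(i) The leaf $S_j\times X$ is a holomorphic family of the surfaces of Lemma \ref{kod}. Since $h^{1,0}$ and $h^{2,0}$ are constant, Grauert's theorem \cite[I.8]{BHPV} gives, locally on $X$, holomorphic families of nonzero holomorphic $1$-forms and $2$-forms. Their periods are holomorphic functions on $X$. The modulus of the base is a ratio of two periods of the $1$-form. By \eqref{per}, the modulus $b/a$ of the fiber is a ratio of two periods of the $2$-form.

(ii) Let $\beta$ be a smooth function with compact support in $(1,2)$, values in $[0,1]$ and maximum $1$. Put $u_\eta(t)=\beta((t+1)/\eta)$. For small $\eta>0$, the function
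$$u_\eta(h(t))-u_\eta(t)=(h(t)-t)\int_0^1u_\eta'\bigl(t+\theta(h(t)-t)\bigr)\,d\theta$$
is supported in $[-1,-1+3\eta]$. Each derivative of the integral is bounded by a power of $1/\eta$, while $h(t)-t$ is flat at $-1$. So this function tends to zero in $C^\infty$ as $\eta\to0$. Choose $\eta_1<1/2$ and $\eta_{j+1}<\eta_j/2$ so small that the functions $U_j=u_{\eta_j}$ satisfy
$$\|U_j\circ h-U_j\|_{C^j}\leq\frac{2^{-j-1}}{(j+1)!}.$$
For $\zeta\in\mathbb D$ put
$$c_\zeta=\sum_{j\geq1}(1-\zeta)(1-2\zeta)\cdots(1-j\zeta)\,(U_j\circ h-U_j).$$
The series converges in $C^\infty(\R)$ uniformly in $\zeta$, and $|c_\zeta|\leq1/2$. By Lemma \ref{triv}, the $Z(P_0,1+c_\zeta)$ form a deformation family over $\mathbb D$.

At $\zeta=1/k$, $k\geq2$, the sum is finite. So $c_\zeta=u\circ h-u$ with $u$ smooth and compactly supported in $(-1,0)$. The map $(z,t)\mapsto(r^{u(t)}z,t)$ then induces a strong equivalence from $Z(P_0,1)$ to $Z(P_0,1+c_\zeta)$.

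At $\zeta=0$ we have $c_0=U\circ h-U$, where $U=\sum U_j$. The $U_j$ have disjoint supports, so $U$ is bounded, vanishes near $0$, and has no limit as $t$ decreases to $-1$. Suppose that $Z(P_0,1+c_0)$ is CR-isomorphic to $Z(P_0,1)$. Lemma \ref{cob} applies with $e=-c_0$ and gives a continuous $u$ on $[-1,0]$ such that $U+u$ is $h$-invariant. Being continuous at $0$, the function $U+u$ is constant on $(-1,0]$. Then $U$ has a limit at $-1$, a contradiction.

So the classifying map is constant on the sequence $1/k$ and takes a different value at its limit.
\end{proof}

\section{Concluding remarks}

We have not described the fibers of $\Phi$ completely. Nor do we make any claim about the Compactification Lemma of \cite{MV2}, or about the biholomorphism types of the non-compact leaves deduced from it.

Theorem C(ii) and (iii) use the fact that the leaves of the collar join two compact leaves. Deschamps \cite{De} has shown that the collar can be removed from the construction (see also \cite{MV3}). It would be interesting to determine the complex structures of his foliation.

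Finally, Mitsumatsu \cite{Mi} proved that Lawson's foliation has a leafwise symplectic structure. The obstruction to a complex structure found in Section 3 is already present on a single leaf of the tube: no complex structure on that leaf has its end modeled, in the way prescribed by the foliation, on the covering of a Kodaira surface.

\end{document}
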